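\documentclass[12pt]{amsart}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\spe}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title[Closure chains and smooth varieties]{Closure chains and smooth
varieties: Knutson's question on the Cohen--Macaulay property}
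\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knutson attached a simplicial complex to a projective variety with a
$\Gm$--action having finitely many fixed points, and asked how often this
complex is Cohen--Macaulay. For smooth varieties it is shown that (1) the
complex is always Cohen--Macaulay in dimension at most three, (2) this fails in
every higher dimension, the optimal lower bound for the depth of the face ring
being four, and (3) the links of its faces range over all pure simplicial
complexes. The results hold over any algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Closure chains}
Let the multiplicative group $S=\Gm$ act on a projective variety $X$ with
finitely many fixed points. Sorting the points of $X$ by their limits gives the
decomposition of Bia{\l}ynicki-Birula \cite{BB} into cells $X_f$, one for each
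fixed point $f$. The closure of a cell need not be a union of cells, so a
partial order on the fixed points does not record how the cells fit together.

Knutson \cite{Kn} found a substitute. One takes the closure of a cell,
intersects it with a second cell, takes the closure again, and so on. The
sequences of fixed points for which the outcome is non-empty are the
\emph{closure chains}. They are the faces of a pure simplicial complex
$\Delta(X)$ of dimension $\dim X$. The degree of $X$ and its
Duistermaat--Heckman measure are sums of positive terms indexed by the facets of
this complex.

\subsection{Flag varieties and toric varieties}
For a flag variety $G/P$ the cells are the Bruhat cells and $\Delta(X)$ is the
order complex of the Bruhat order. It is a shellable ball by the theorem of
Bj\"orner and Wachs \cite{BW}. For a toric variety, $\Delta(X)$ is a pulling
triangulation of the moment polytope, hence a ball again. In both cases the
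complex is Cohen--Macaulay. On the other hand, as soon as reducible schemes are
allowed, every simplicial complex occurs: it suffices to take a union of
coordinate subspaces.

\subsection{Knutson's question}
In \cite[\S1.2.5]{Kn} the complex is computed for a three-dimensional
Bott--Samelson manifold, both for a given action and for its inverse. Neither
complex is a ball, yet both are Cohen--Macaulay, and Knutson writes: ``We do not
know how often this latter conclusion holds.'' The unions of coordinate
subspaces say nothing about this question for irreducible varieties. For smooth
varieties, whose cells are all affine spaces, one could have hoped that the
answer is ``always''.

\subsection{Related results}
Besides Knutson's purity theorem, the closest results known to us concern
Gr\"obner degenerations. Kalkbrener and Sturmfels \cite{KS} proved that the
initial complex of a prime ideal is pure and connected in codimension one. It
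need not be Cohen--Macaulay, even if the initial ideal is square-free
\cite{CV}. Building on these two facts, Hibi and Qureshi \cite{HQ} showed that
a graded domain with straightening laws is Cohen--Macaulay if its Krull
dimension is three, but not necessarily if it is four. These statements use
irreducibility alone. Structural properties of the Bia{\l}ynicki-Birula
decomposition and of its polyhedral analogue have recently been studied in
\cite{GL} and \cite{MMW}. We know of no earlier answer to Knutson's question for
smooth varieties.

\subsection{The answer for smooth varieties}
Let $X$ be smooth of dimension $n$ and let $\F[\Delta(X)]$ be the face ring of
the complex over a field $\F$. Its Krull dimension is $n+1$. In
Theorem~\ref{main} we prove the following.
\begin{enumerate}
\item[(i)] The depth of $\F[\Delta(X)]$ is at least $\min(4,n+1)$. Thus
$\Delta(X)$ is Cohen--Macaulay if $n\le3$, which accounts for Knutson's
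examples.
\item[(ii)] For each $n\ge4$ there is a smooth $X$ for which the depth is exactly
$4$. Its complex is not Cohen--Macaulay over any field.
\item[(iii)] Every pure simplicial complex is the link of a face in $\Delta(X)$
for some smooth $X$.
\end{enumerate}
So, when the dimension is not bounded, smoothness puts no condition on links
beyond the purity found by Knutson.

The proofs start from a description of closure chains as images of chains of
specializations in the scheme $X$ (Lemma~\ref{spec}). It turns a cocycle on the
complex into a covering of the boundary of the open cell, and (i) then follows
from theorems of Lefschetz type. For (iii) we construct a tower of smooth
blow-ups along which Knutson's iteration carries out a prescribed sequence of
residual intersections. For (ii) we produce a threefold in which the closure of
a two-dimensional cell crosses itself along a curve. The resulting loop
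survives in a suitable blow-up of the product with a projective space.

\section{Closure chains}\label{sec:chains}

This section collects what we need from \cite{BB} and \cite{Kn}. It also contains
two tools used in all the proofs: the description by specializations and a rule
for computing certain links.

\subsection{Cells}\label{sub:cells}
We work over an algebraically closed field $\K$ of any characteristic.
Varieties are irreducible, and points are points of schemes, not necessarily
closed. By an \emph{$S$--scheme} we mean a reduced closed $S$--stable subscheme
$X\subseteq\PP(V)$ with finitely many fixed points, where $V$ is a
representation of $S=\Gm$. An irreducible one is an \emph{$S$--variety}. Every
action of $S$ on a normal projective variety is linear in a suitable embedding
\cite{Su}.

The \emph{cell} of a fixed point $f$ is the locally closed subset
\[
X_f=\{x\in X\mid \lim_{t\to0}t\cdot x=f\}.
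\]
We write $\lambda(z)=f$ for $z\in X_f$. Let $\Phi(f)$ be the weight of the line
$f\subseteq V$ and let $V'$ be the sum of the weight spaces of weight larger
than $\Phi(f)$. Then $X_f$ is the intersection of $X$ with the affine space
$\PP(f\oplus V')\setminus\PP(V')$. Consequently:
\begin{enumerate}
\item[(C1)] $X_f$ is affine, and $\ov{X_f}\setminus X_f$ is the support of a
hyperplane section of $\ov{X_f}$;
\item[(C2)] $\Phi(\lambda(z))>\Phi(f)$ for all $z\in\ov{X_f}\setminus X_f$.
\end{enumerate}
If a cell $X_f$ is dense, then it is open. In that case we call $f$ the
\emph{source} and put $\partial X=X\setminus X_f$. Every $S$--variety has a
source.

\begin{theorem}[{\cite[Theorems 4.3 and 4.4]{BB}}]
If $X$ is smooth, then $X_f$ is equivariantly isomorphic to the sum of the
positive weight spaces in the tangent space $T_fX$.
\end{theorem}

\begin{remark}\label{blowup}
Let $Z$ be a smooth $S$--stable closed subscheme of a smooth $S$--variety.
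Suppose that at each fixed point of $Z$ the weights of the normal space are
pairwise distinct. Then the blow-up along $Z$ has finitely many fixed points,
so it is again a smooth $S$--variety.
\end{remark}

\subsection{The complex}

\begin{definition}[{\cite[\S1.1]{Kn}}]
For distinct fixed points $f_0,\dots,f_k$ of an $S$--scheme $X$, set
\[
\ov X_{\emptyset}=X,\qquad
\ov X_{f_0,\dots,f_k}=\ov{\ov X_{f_0,\dots,f_{k-1}}\cap X_{f_k}}.
\]
The sequence $\sigma=(f_0,\dots,f_k)$ is a \emph{closure chain} if
$\ov X_\sigma\neq\emptyset$.
\end{definition}

By (C2) the function $\Phi$ increases strictly along a closure chain, so we may
identify the chain with its set of entries. These sets are the faces of a
simplicial complex $\Delta(X)$. Note that $\ov X_\sigma$ is an $S$--scheme whose
source is the last entry of $\sigma$.

\begin{proposition}[{\cite[Theorem 1, Propositions 1.1 and 3.1]{Kn}}]\label{knutson}
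\leavevmode
\begin{enumerate}
\item[(i)] If $X$ is an $S$--variety of dimension $n$, every facet of
$\Delta(X)$ has $n+1$ vertices.
\item[(ii)] Let $S$ act diagonally on $\PP^{m-1}$ with distinct weights, let
$\Sigma$ be a simplicial complex on $\{1,\dots,m\}$, and let $X$ be the union of
the coordinate subspaces spanned by its faces. Then $\Delta(X)=\Sigma$.
\end{enumerate}
\end{proposition}

\subsection{Specializations}
We write $z\spe z'$ if $z'$ lies in the closure of $z$.

\begin{lemma}\label{spec}
A point $z$ lies in $\ov X_{f_0,\dots,f_k}$ if and only if there are
specializations $z_0\spe\cdots\spe z_k\spe z$ with $\lambda(z_i)=f_i$. The faces
of $\Delta(X)$ are the sets $\{\lambda(z_0),\dots,\lambda(z_k)\}$, where
$z_0\spe\cdots\spe z_k$ is any chain of specializations in $X$.
\end{lemma}
\begin{proof}
In a noetherian scheme, the closure of a locally closed subset consists of the
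specializations of its points. This gives the first claim by induction on $k$.
By (C2), equal values of $\lambda$ occur consecutively in a chain of
specializations. After deleting repetitions, the second claim follows from the
first.
\end{proof}

In a connected noetherian scheme any two points are joined by a zigzag of
specializations. Together with the lemma, this gives the following properties.

\begin{coro}\label{formal}
\leavevmode
\begin{enumerate}
\item[(i)] An equivariant morphism $X\to X'$ of $S$--schemes induces a simplicial
map $\Delta(X)\to\Delta(X')$.
\item[(ii)] If $X$ is the union of closed $S$--stable subsets $X'$ and $X''$,
then $\Delta(X)=\Delta(X')\cup\Delta(X'')$.
\item[(iii)] If $X$ has a source $f$, then $\Delta(X)$ is the cone over
$\Delta(\partial X)$ with apex $f$.
\item[(iv)] If $X$ is connected, then so is $\Delta(X)$.
\end{enumerate}
\end{coro}

The link of a chain $\sigma$ is in general hard to control, because further
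vertices may be inserted between its entries. In the following situation this
cannot happen.

\begin{lemma}\label{link}
Let $\pi:X\to B$ be an equivariant morphism of $S$--varieties and let $b_0$ be
the source of $B$. Suppose that the fixed points of $X$ over $b_0$ form a closure
chain $\sigma$. Then $\lk\sigma=\Delta(\partial\ov X_\sigma)$.
\end{lemma}
\begin{proof}
Suppose that $g$ precedes an entry of $\sigma$ in a closure chain. Then the
closure of $B_{\pi(g)}$ meets the open set $B_{b_0}$. Hence $\pi(g)=b_0$ and
$g\in\sigma$. So $\sigma$ is an initial segment of every closure chain containing
it. By definition, its continuations are the closure chains of $\ov X_\sigma$
which avoid the source.
\end{proof}

\subsection{Depth}
Let $\F$ be any field and let $\F[\Delta]$ be the face ring of a simplicial
complex $\Delta$. Hochster's formula \cite[Theorem 5.3.8]{BH} gives
\begin{equation}\label{hochster}
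\depth\F[\Delta]=\min\{\,|\sigma|+i+1\mid \sigma\in\Delta,\
\widetilde H^i(\lk\sigma;\F)\ne0\,\}.
\end{equation}
The complex is \emph{Cohen--Macaulay} over $\F$ if this number equals
$\dim\Delta+1$. The group $\widetilde H^{-1}(\lk\sigma;\F)$ is non-zero exactly
when $\sigma$ is a facet.

\section{A lower bound for the depth}

We examine the links of the source and of the edges through it. The first step
needs no smoothness.

\begin{lemma}\label{conn}
If $X$ is an $S$--variety of dimension at least $2$, then $\Delta(\partial X)$
is connected.
\end{lemma}
\begin{proof}
By (C1), the preimage of $\partial X$ in the normalization of $X$ supports an
ample divisor. It is connected by \cite[III, Corollary 7.9]{Ha2}. Hence
$\partial X$ is connected, and Corollary~\ref{formal}(iv) applies.
\end{proof}

\subsection{The link of the source}
We use two theorems of Grothendieck. An effective ample divisor in a smooth
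projective variety of dimension at least $3$ has the same \'etale fundamental
group as the variety \cite[XII, Corollaire 3.5]{SGA2}. A smooth projective
rational variety over $\K$ is simply connected
\cite[XI, Corollaire 1.2]{SGA1}.

\begin{proposition}\label{h1}
If $X$ is a smooth $S$--variety of dimension at least $3$, then
$H_1(\Delta(\partial X);\Z)=0$.
\end{proposition}
\begin{proof}
Put $D=\partial X$. The open cell is an affine space, so $X$ is rational. By
(C1) and the two theorems just quoted, $D$ is simply connected.

It suffices to show that $H^1(\Delta(D);\Z/p)=0$ for every prime $p$. Let $c$ be
a $1$--cocycle. Thus $c(g,g')\in\Z/p$ is defined when $\{g,g'\}$ is a face, and
$c(g,g')+c(g',g'')=c(g,g'')$ when $\{g,g',g''\}$ is a face, repetitions being
allowed. For $U\subseteq D$ open, let $\mathcal T(U)$ be the set of maps
$s:U\to\Z/p$ such that
\[
s(y')-s(y)=c(\lambda(y),\lambda(y'))\qquad\text{whenever }y\spe y'\text{ in }U.
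\]
This is a sheaf, since an open set containing $y'$ contains $y$. The difference
of two sections is constant along specializations, hence locally constant.

We check that sections exist locally. Given $z\in D$, remove from $D$ all those
sets $\ov D_g$ and $\ov D_{g,g'}$ which do not contain $z$. What remains is an
open neighbourhood $U$ of $z$. Let $y\spe y'$ in $U$, and put $g=\lambda(y)$,
$g'=\lambda(y')$. Then $y'$ lies in $\ov D_{g,g'}$, or in $\ov D_g$ if $g=g'$.
This set therefore contains $z$, and $\{g,g',\lambda(z)\}$ is a face by
Lemma~\ref{spec}. It follows that $s(y)=c(\lambda(z),\lambda(y))$ is a section
over $U$.

So $\mathcal T$ is a $\Z/p$--torsor in the Zariski topology, and it defines a
finite \'etale covering of $D$. This covering is trivial, so $\mathcal T$ has a
global section $s$. Let $(g,g')$ be an edge of $\Delta(D)$ and let $\eta$ be the
generic point of $X_g$. The closure of $\eta$ is $S$--stable and meets $X_{g'}$,
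so it contains both $g$ and $g'$. Hence $s(g)=s(\eta)$ and
$s(g')=s(\eta)+c(g,g')$. Thus $c$ is the coboundary of the restriction of $s$ to
the fixed points.
\end{proof}

\subsection{The link of an edge through the source}

\begin{proposition}\label{edge}
Let $X$ be a smooth $S$--variety of dimension at least $3$ with source $f_0$. For
every fixed point $f\neq f_0$, the link $L$ of the edge $\{f_0,f\}$ is connected.
\end{proposition}
\begin{proof}
Let $T$ be the punctured spectrum of the local ring of $\partial X$ at $f$. Its
points are the $z\in\partial X$ with $z\spe f$ and $z\ne f$. Near $f$ the set
$\partial X$ is a hypersurface in a smooth variety of dimension at least $3$, so
this local ring has depth at least $2$. By Hartshorne's connectedness theorem
\cite[Proposition 2.1]{Ha1}, $T$ is connected.

Call a vertex of $L$ \emph{early} if it precedes $f$, and \emph{late} otherwise.
The early vertices are the values of $\lambda$ on $T\setminus X_f$. If
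$z\spe z'$ in $T\setminus X_f$, then $\{\lambda(z),\lambda(z')\}$ is a face of
$L$. Hence $\lambda$ maps each connected component of $T\setminus X_f$ into a
single connected component of $L$. If $X_f=\{f\}$, there are no late vertices
and $T\setminus X_f=T$, so the proof is complete.

Suppose that $\dim X_f\ge1$. The late vertices are the vertices of the
subcomplex $\Delta(\partial\ov{X_f})$ of $L$. This subcomplex is a point if
$X_f\cong\A^1$, and is connected by Lemma~\ref{conn} otherwise. It remains to
join $\lambda(C)$ to a late vertex for each connected component $C$ of
$T\setminus X_f$.

The set $T\cap X_f$ is closed in $T$ and contains the generic point of $X_f$. So
$C$ is a non-empty proper open subset of $T$, and it cannot be closed. Hence
there is a specialization $z\spe z'$ with $z\in C$ and $z'\in T\cap X_f$. The
closure of $z'$ in $X$ is complete and of positive dimension, so it is not
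contained in the affine set $X_f$. Choose $z'\spe z''$ with $z''\notin X_f$. Then
$(f_0,\lambda(z),f,\lambda(z''))$ is a closure chain, which gives the required
edge of $L$.
\end{proof}

\begin{coro}\label{lower}
Let $X$ be an $S$--variety of dimension $n$. Then the depth of $\F[\Delta(X)]$ is
at least $\min(3,n+1)$. If $X$ is smooth, it is at least $\min(4,n+1)$.
\end{coro}
\begin{proof}
Suppose that $\widetilde H^i(\lk\sigma;\F)\ne0$ and $|\sigma|+i+1\le n$. The face
$\sigma$ contains the source, since otherwise its link is a cone. Moreover
$i\ge0$ by Proposition~\ref{knutson}(i). The pair $(|\sigma|,i)=(1,0)$ is
excluded by Lemma~\ref{conn}. For smooth $X$, the pairs $(1,1)$ and $(2,0)$ are
excluded by Propositions~\ref{h1} and~\ref{edge}. Now apply \eqref{hochster}.
\end{proof}

\section{Smooth varieties with prescribed links}

The aim of this section is to make a given union of coordinate subspaces appear
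as an iterated closure in a smooth variety.

\subsection{A tower of blow-ups}
Let $B$ be a smooth $S$--variety with source $b_0$ and open cell $U$. Let
$H_1,\dots,H_r\subseteq B$ be smooth $S$--stable hypersurfaces through $b_0$. No
assumption is made on the way they meet. Define closed subsets of $U$ by
\begin{equation}\label{residual}
Y_0=U,\qquad Y_j=H_j\cap\ov{Y_{j-1}\setminus H_j},
\end{equation}
where the closure is taken in $U$. At each step one discards the components
contained in $H_j$ and cuts the others by $H_j$. This is a variant of the
intersection algorithm of St\"uckrad and Vogel \cite{SV}. We realize it by
iterating the deformation to the normal cone \cite[Chapter 5]{Fu}.

\begin{proposition}\label{tower}
Suppose that $Y_r\ne\emptyset$, and let $Y$ be its closure in $B$. Then there are
a smooth $S$--variety $X$ of dimension $\dim B+1$ and a face $\sigma$ of
$\Delta(X)$ with $\lk\sigma\cong\Delta(Y\setminus U)$.
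\end{proposition}
\begin{proof}
Let $S$ act on $\PP^1$ by $t\cdot\tau=t^N\tau$, with $N$ large. Start with
$B\times\PP^1$ and its section $B\times\{\infty\}$. Blow up the copy of $H_1$ in
this section. The strict transform of the section is again isomorphic to $B$.
Blow up the copy of $H_2$ in it, and continue up to $H_r$. Let $\pi:X\to B$ be the
result.

All the centres are smooth. At a fixed point, the $j$-th centre has two normal
weights. One is the normal weight of $H_j$ in $B$. The other is the normal weight
of the current section, which differs from $-N$ by an amount independent of $N$.
For $N$ large they are distinct, so $X$ is a smooth $S$--variety by
Remark~\ref{blowup}.

We describe $\pi^{-1}(U)$ by charts. Since $U$ is an affine space, $H_j\cap U$
has a homogeneous equation $h_j$, of positive weight. Put
$\tau_j=\tau h_1\cdots h_j$ for $0\le j\le r$. Before the $j$-th blow-up, the
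section has a neighbourhood $U\times\A^1$ with coordinate $\tau_{j-1}^{-1}$, and
the centre has ideal $(\tau_{j-1}^{-1},h_j)$. By induction, $\pi^{-1}(U)$ is
covered by the $S$--stable affine charts
\begin{align*}
V_0&=\{(b,\beta)\in U\times\A^1\}, &&\beta=\tau_0,\\
V_j&=\{(b,\alpha,\beta)\in U\times\A^2\mid\alpha\beta=h_j(b)\},
 &&\alpha=\tau_{j-1}^{-1},\ \beta=\tau_j\quad(1\le j\le r),\\
V_{r+1}&=\{(b,\alpha)\in U\times\A^1\}, &&\alpha=\tau_r^{-1}.
\end{align*}
The intersection $V_j\cap V_{j+1}\cong U\times\Gm$ is given by $\beta\ne0$ in
$V_j$ and by $\alpha\ne0$ in $V_{j+1}$.

In each chart $\alpha$ has negative weight and all other coordinates have
positive weight. So $V_j$ contains a single fixed point $p_j$, its origin, and
$p_0,\dots,p_{r+1}$ are all the fixed points over $b_0$. They are distinct, since
$\tau_i(p_j)=\infty$ for $i<j$ and $\tau_i(p_j)=0$ for $i\ge j$. The cell of
$p_0$ is $V_0$. For $j\ge1$, the cell of $p_j$ is the locus $\alpha=0$ in $V_j$.

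Set $C_j=\ov X_{p_0,\dots,p_{j-1}}\cap X_{p_j}$, so that
$C_{j+1}=\ov{C_j}\cap X_{p_{j+1}}$. We claim that
\begin{equation}\label{claim}
C_j\cap V_{j+1}=Y_j\times\Gm\qquad(0\le j\le r).
\end{equation}
This is clear for $j=0$. Assume it for some $j<r$. As $V_{j+1}$ is open,
$\ov{C_j}\cap V_{j+1}$ is the closure in $V_{j+1}$ of
\[
\{(b,\alpha,\beta)\mid b\in Y_j,\ \alpha\ne0,\ \alpha\beta=h_{j+1}(b)\}.
\]
Let $Z$ be an irreducible component of $Y_j$. If $Z\subseteq H_{j+1}$, its
contribution to this closure lies in $\beta=0$. Otherwise its contribution is the
whole hypersurface $\alpha\beta=h_{j+1}(b)$ in $Z\times\A^2$. Indeed, every
component of this hypersurface has dimension $\dim Z+1$, whereas its part with
$\alpha=0$ has dimension at most $\dim Z$. Intersecting with $\alpha=0$,
$\beta\ne0$, we obtain $Y_{j+1}\times\Gm$. This proves \eqref{claim}.

The case $j=r$ gives $\ov{C_r}\cap V_{r+1}=Y_r\times\A^1$. Hence $C_{r+1}$ is the
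copy of $Y_r$ in the last section. So $\sigma=(p_0,\dots,p_{r+1})$ is a closure
chain with $\ov X_\sigma\cong Y$, and Lemma~\ref{link} finishes the proof.
\end{proof}

\subsection{Unions of coordinate subspaces}
The coordinate subspaces given by the facets of a complex do not usually form a
complete intersection. We pull them apart, so that they do, and use the last
step of \eqref{residual} to bring them together again.

\begin{proposition}\label{universal}
Let $\Sigma$ be a pure simplicial complex on $\{1,\dots,m\}$. Then $\Sigma$ is
isomorphic to the link of a face in $\Delta(X)$, for a smooth $S$--variety $X$ of
dimension $m+4$.
\end{proposition}
\begin{proof}
Let $F_1,\dots,F_s$ be the facets. Their complements all have the same
cardinality $c$. Write the complement of $F_k$ as $\{i(k,1),\dots,i(k,c)\}$.

Let $S$ act on $P=\PP^{m+2}$, with coordinates $(x_0:z:y:x_1:\dots:x_m)$, by the
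weights $0,1,2,3,\dots,m+2$. Choose distinct $a_1,\dots,a_s\in\K$. On the chart
$x_0=1$, put $q_k=y-a_kz^2$ and
\[
g_0=z^m\prod_{k=1}^sq_k,\qquad
g_l=\sum_{k=1}^s z^{\,m-i(k,l)}\,x_{i(k,l)}\prod_{k'\ne k}q_{k'}
\qquad(1\le l\le c).
\]
All these polynomials are homogeneous of weight $w=m+2s$, so their ordinary
degree is at most $w$. Homogenize them with $x_0$ to forms $G_0,\dots,G_c$ of
degree $e=w+1$.

Let $B\to P$ be the $\PP^1$--bundle obtained by adding a section at infinity to
the total space of $\cO(e)$. Lift the action so that the fibre coordinate $v$
over the chart $x_0=1$ has weight $w$. Over the fixed point of $P$ of weight $i$,
the fibre has weight $w-ei\neq0$. So $B$ is a smooth $S$--variety of dimension
$m+3$. Its open cell $U$ has coordinates $z,y,x_1,\dots,x_m,v$. Take $r=c+3$ and
\[
H_1=\{v=0\},\qquad H_{l+2}=\{v=G_l\}\quad(0\le l\le c),\qquad H_r=\{z=0\}.
\]
The last of these is the preimage of a hyperplane, and the others are sections of
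$B\to P$. All are smooth and $S$--stable, and all contain the source.

We follow \eqref{residual} on the open set $z\ne0$. There $Y_2$ is the disjoint
union of the sets $\{v=0,\ y=a_kz^2\}$. On the $k$-th of them, $g_l$ is the
product of $x_{i(k,l)}$ and a unit for $1\le l\le c$. No component is therefore
discarded on this open set, and
\[
Y_{r-1}\setminus H_r=\bigsqcup_{k=1}^s
\{z\ne0,\ v=0,\ y=a_kz^2,\ x_i=0\text{ for }i\notin F_k\}.
\]
Taking the closure and setting $z=0$, we find
\[
Y_r=\bigcup_{k=1}^s\{v=y=z=0,\ x_i=0\text{ for }i\notin F_k\}.
\]
The closure $Y$ of $Y_r$ lies in the zero section $H_1\cong P$, and $Y\setminus U$
is the union of the coordinate subspaces spanned by the $F_k$. Now apply
Propositions~\ref{tower} and~\ref{knutson}(ii).
\end{proof}

\section{The Cohen--Macaulay property}

Proposition~\ref{universal} already gives smooth varieties whose complex is not
Cohen--Macaulay. To reach dimension four, and to show that the bound of
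Corollary~\ref{lower} is attained, we need a second construction.

\subsection{A cell closure which crosses itself}

\begin{proposition}\label{threefold}
There are a smooth three-dimensional $S$--variety $T$, an equivariant morphism
$T\to\PP^2$ of $S$--varieties, a fixed point $f\in T$ with cell closure
$D=\ov{T_f}$, and a smooth $S$--stable curve $Z\subseteq\partial D$, such that:
\begin{enumerate}
\item[(i)] the fixed points over the source of $\PP^2$ are the source of $T$ and
$f$;
\item[(ii)] $D$ is a surface, and the graph $\Delta(\partial D)$ contains a cycle;
\item[(iii)] the two normal weights of $Z$ are distinct at each fixed point;
\item[(iv)] if $\widetilde D$ is the strict transform of $D$ in the blow-up of
$T$ along $Z$, then $\Delta(\partial\widetilde D)$ is a path.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ act on $\PP^2$ by $t\cdot(x_0:x_1:x_2)=(x_0:tx_1:t^5x_2)$, with fixed
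points $b_0,b_1,b_2$. The coordinates $x=x_0/x_2$ and $y=x_1/x_2$ around $b_2$
have weights $-5$ and $-4$. Let $\mathcal I$ be the ideal sheaf of the subscheme
supported at $b_2$ and defined by $xy$ and $x^4+y^5$.

We apply Serre's construction \cite[I, \S5]{OSS}. Since
$H^1(\PP^2,\cO)=H^2(\PP^2,\cO)=0$, restriction to the chart $x_2\ne0$ is an
isomorphism on $\Ext^1(\mathcal I,\cO)$. So the Koszul complex of $xy$ and
$x^4+y^5$ extends to an exact sequence
\[
0\to\cO\to\mathcal E\to\mathcal I\to0
\]
on $\PP^2$, with $\mathcal E$ locally free of rank two. The Koszul complex is
equivariant if the fibre of its middle term at $b_2$ has weights $9$ and $20$,
and the trivial bundle on the left has weight $29$. With this linearization the
extension class is invariant. As $S$ is linearly reductive, the sequence can be
made equivariant.

The bundle $\PP(\mathcal E)$ of rank one quotients is a smooth $S$--variety,
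because $\mathcal E$ has weights $0,29$ at $b_0$ and $b_1$, and weights $9,20$ at
$b_2$. Let $D_0$ be the divisor on which $\cO\to\cO_{\PP(\mathcal E)}(1)$
vanishes. It is a section over $\PP^2\setminus\{b_2\}$, and its fibre over $b_2$
is a curve, so it is irreducible. Over the chart $x_2\ne0$, in homogeneous fibre
coordinates $(v:u)$, its equation is
\begin{equation}\label{nodal}
u\,xy=v\,(x^4+y^5).
\end{equation}
Let $f$ be the point of $D_0$ over $b_0$. Its tangent weights are $1,5,-29$, so
its cell is the part of $D_0$ over $x_0\ne0$. The other fixed point over $b_0$ has
weights $1,5,29$ and is the source.

At the point $x=y=u=0$, $v=1$, the coordinates $x,y,u$ have weights $-5,-4,-11$.
Let $T$ be the blow-up of $\PP(\mathcal E)$ at this point. It is a smooth
$S$--variety, (i) holds, and $D$ is the strict transform of $D_0$. Let $Z$ be the
strict transform of the fibre $x=y=0$. Its normal weights are $-5,-4$ at one
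fixed point and $6,7$ at the other, which proves (iii).

The tangent cone of \eqref{nodal} at the blown-up point is $uxy=0$. Therefore
$\partial D$, the part of $D$ over the line $x_0=0$, consists of five curves:
\begin{itemize}
\item the curve $\ell$ dominating this line, given by $x=v=0$ over $x_2\neq0$;
\item the curve $Z$;
\item the lines $L_x=\{x=0\}$, $L_y=\{y=0\}$ and $L_u=\{u=0\}$ of the
exceptional plane.
\end{itemize}
Each of them contributes to $\Delta(\partial D)$ the edge joining its two fixed
points. The three lines give a cycle of length three, which proves (ii).

The curve $Z$ is covered by the chart $u=1$ and by the chart $v=1$, $x=ux'$,
$y=uy'$. In these charts $D$ has the equations
\[
xy=v(x^4+y^5)\qquad\text{and}\qquad x'y'=u\,x'^4+u^2y'^5.
\]
Along $Z$ the leading terms are $xy$ and $x'y'$. So the preimage of $Z$ in
$\widetilde D$ consists of two disjoint copies $Z_x$ and $Z_y$ of $Z$, given by
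the normal directions $x=0$ and $y=0$ respectively. The strict transforms of
$\ell$ and $L_x$ meet $Z_x$, at its two different fixed points, and miss $Z_y$.
The strict transform of $L_y$ meets $Z_y$ and misses $Z_x$. Thus
$\partial\widetilde D$ is the chain of curves
\[
\ell,\quad Z_x,\quad L_x,\quad L_u,\quad L_y,\quad Z_y,
\]
and (iv) follows.
\end{proof}

\subsection{Raising the dimension}
In $\Delta(T)$ the cycle just found lies in the top degree of a link, so it does
no harm. In the complex of $T\times\PP^m$ it would be coned off. One blow-up
prevents this.

\begin{proposition}\label{sharp}
For each $n\ge4$ there are a smooth $S$--variety $X$ of dimension $n$ and an edge
$\sigma$ of $\Delta(X)$ such that $H^1(\lk\sigma;\F)\ne0$ for every field $\F$.
\end{proposition}
\begin{proof}
Keep the notation of Proposition~\ref{threefold} and put $m=n-3$. Let $S$ act on
$\PP^m$ with weights $0,N,\dots,mN$. Let $o$ be the source and $H=\partial\PP^m$
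the opposite hyperplane. Let $X$ be the blow-up of $T\times\PP^m$ along
$Z\times H$. For $N$ large it is a smooth $S$--variety, by (iii) and
Remark~\ref{blowup}.

By (i) there are two fixed points over the source of $\PP^2\times\PP^m$: the
source of $X$ and $(f,o)$. They form an edge $\sigma$. By Lemma~\ref{link},
\[
\lk\sigma=\Delta(\partial D'),
\]
where $D'$ is the strict transform of $D\times\PP^m$.

Let $\rho:D'\to D$ be the projection. We have $\partial D'=A_1\cup A_2$, where
$A_1=\rho^{-1}(\partial D)$ and $A_2$ is the closure of $T_f\times H$. The strict
transform of $T\times H$ is its blow-up along $Z\times H$. Hence
\[
A_2\cong\widetilde D\times H,\qquad A_1\cap A_2\cong\partial\widetilde D\times H.
\]
A point $z\in D'$ lies in $A_1$ if and only if $\lambda(z)$ does. So
Lemma~\ref{spec} gives
\[
\Delta(\partial D')=\Delta(A_1)\cup\Delta(A_2),\qquad
\Delta(A_1)\cap\Delta(A_2)=\Delta(A_1\cap A_2).
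\]

By (ii) there is a non-zero class $\xi\in H^1(\Delta(\partial D);\F)$. Its
pull-back $\rho^*\xi$ to $\Delta(A_1)$ is non-zero, since
$\partial D\times\{o\}$ is an equivariant section of $A_1\to\partial D$. On
$A_1\cap A_2$ the map $\rho$ factors through $\partial\widetilde D$, whose
complex is contractible by (iv). So $\rho^*\xi$ restricts to zero on
$\Delta(A_1\cap A_2)$. By the Mayer--Vietoris sequence, the pair $(\rho^*\xi,0)$
comes from a class in $H^1(\Delta(\partial D');\F)$, and this class is non-zero.
\end{proof}

We can now put the three parts together.

\begin{theorem}\label{main}
Let $\K$ be an algebraically closed field, and consider smooth projective
varieties $X$ over $\K$ with a $\Gm$--action having finitely many fixed points.
\begin{enumerate}
\item[(i)] For every such $X$ and every field $\F$,
\[
\depth\F[\Delta(X)]\ge\min(4,\dim X+1).
\]
\item[(ii)] For every $n\ge4$ there is such an $X$ of dimension $n$ with
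$\depth\F[\Delta(X)]=4$ for every field $\F$.
\item[(iii)] A finite simplicial complex is the link of a face in $\Delta(X)$,
for some such $X$, if and only if it is pure.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Corollary~\ref{lower}. Part (ii) follows from (i),
Proposition~\ref{sharp} and \eqref{hochster}. Links in a pure complex are pure,
so (iii) follows from Propositions~\ref{knutson}(i) and~\ref{universal}.
\end{proof}

\begin{coro}
The complex $\Delta(X)$ is Cohen--Macaulay for all smooth $S$--varieties of
dimension $n$ if and only if $n\le3$. It is Cohen--Macaulay for all
$S$--varieties of dimension $n$ if and only if $n\le2$.
\end{coro}
\begin{proof}
The first statement is contained in the theorem. For the second, use
Corollary~\ref{lower} when $n\le 2$. In each dimension at least $3$, the variety
$D'$ in the proof of Proposition~\ref{sharp} has
$H^1(\Delta(\partial D');\F)\ne0$, so its face ring has depth $3$.
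\end{proof}

\begin{coro}
Every finite simplicial complex is homotopy equivalent to a link in the complex
of a smooth $S$--variety.
\end{coro}
\begin{proof}
Enlarge each facet, by new vertices belonging to no other facet, until all
facets have the same size. This preserves the homotopy type and produces a pure
complex.
\end{proof}

\begin{conclusion}
Knutson's question is not tied to a particular class of varieties.
Theorem~\ref{main} answers it for the class of all smooth projective varieties.
The Cohen--Macaulay property of his Bott--Samelson examples is forced by their
dimension, while that of flag varieties and toric varieties does not come from
smoothness.

Two narrower forms of the question are not decided here. We do not know whether
$\Delta(X)$ is Cohen--Macaulay for every Bott--Samelson manifold of dimension at
least four. Nor do we know whether it is Cohen--Macaulay for every smooth $X$
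whose cells form a stratification. Both of our constructions use cell closures
which meet other cells without containing them.
\end{conclusion}

\begin{thebibliography}{SGA2}
\bibitem[HQ]{HQ} T.~Hibi and A.~A.~Qureshi, \emph{An algebra with straightening
laws which is an integral domain and which is not Cohen--Macaulay},
arXiv:2611.28761.
\end{thebibliography}

\end{document}
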